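# An elementary counterexample to Kaplansky's second test problem for similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aouichaoui recently showed that $A\oplus A\sim B\oplus B$ does not imply $A\sim B$ for Hilbert space operators, even compact ones, and that similarity of primitive square roots does not imply it either. His proof uses quotients of Sobolev spaces on the sphere and the Borsuk–Ulam theorem. We give a short elementary proof of both results at full strength. The operators are built from two permutations of a finite set, and the obstruction is that this set has an odd number of elements. The same method gives, for every $k\ge2$, operators whose $q$-fold sums are similar exactly when $k$ divides $q$.

## 1. Introduction

Operators are bounded, and Hilbert spaces are complex. Write $A\sim B$ if $YA=BY$ for some invertible operator $Y$. Let $A^{(q)}$ be the orthogonal sum of $q$ copies of $A$. For $q\ge2$, its *primitive root* is
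$$J_q(A)(h_1,\dots,h_q)=(h_2,\dots,h_q,Ah_1),\qquad\text{so that}\qquad J_q(A)^q=A^{(q)}.$$

Kaplansky's second test problem [5], posed for similarity, asks whether $A^{(2)}\sim B^{(2)}$ implies $A\sim B$. Kadison and Singer [4] proved the analogue for unitary equivalence. Marcoux, Radjavi, Troscheit and Zhang [7] asked whether the stronger hypothesis $J_2(A)\sim J_2(B)$ suffices, and showed that it does when $A$ is compact. Aouichaoui [1, Theorems 1.1 and 1.2] answered both questions negatively, as follows.

**Theorem A (Aouichaoui).** *Let $H$ be a separable infinite-dimensional Hilbert space.*

**(a)** *For every $\varepsilon>0$ there are noncompact operators $T,S$ on $H$, of norm less than $\varepsilon$, such that*
$$T^{(q)}\sim S^{(q)}\iff q\text{ is even}\quad(q\ge1),\qquad J_q(T)\sim J_q(S)\iff q\text{ is even}\quad(q\ge2).$$
*They have the same point spectrum, every eigenspace is one-dimensional, and the eigenvectors of each have dense span.*

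**(b)** *For every nonincreasing positive sequence $a_j\to0$ there are compact operators $K,L$ on $H$, with singular values $s_j(K),s_j(L)\le a_j$ for all $j$, such that*
$$K^{(q)}\sim L^{(q)}\iff q\text{ is even}\quad(q\ge1).$$
*Both are injective with dense range. Their common nonzero spectrum consists of positive, algebraically simple eigenvalues, and the eigenvectors of each have dense span.*

### What is new

The main contribution is a simpler proof of Theorem A, given in full in Sections 2–6. The only earlier proof I know is that of [1]. The two compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Finite blocks | Quotients of the even and odd parts of the Sobolev space $H^2(\mathbb S^2)$, along finer and finer nets | A diagonal matrix conjugated by two explicit triangular integer matrices |
| Control of an intertwiner | Sobolev embedding, Rellich, Arzelà–Ascoli, least-norm lifts | Reading off matrix entries |
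| Obstruction for odd $q$ | Borsuk–Ulam | One finite sum, and $(-1)^{N^2}=-1$ for odd $N$ |
| Similarity for even $q$ | Smooth multipliers passed to quotients, then identities from [7] for higher roots | One explicit unitary matrix function |

The only outside results we use are two textbook facts about compact operators, stated in Section 6.

Section 7, which is not needed for Theorem A, gives two results that go beyond [1]. First, "even" can be replaced by "divisible by $k$". Second, undoing a doubling can require a condition number linear in the matrix size.

### Credit

We keep the outline of [1]: take an orthogonal sum of diagonalizable matrices with distinct eigenvalues, note that intertwiners act pointwise, and take determinants. The choice of small eigenvalues in (b) is also from [1].

Placing a commutator in the corner of a triangular matrix is a standard device. Roots of unity of odd order are combined with weighted triangular matrices, for a different problem, in [2, §4]. Lemma 1 is a scalar relative of the winding number arguments of Kazhdan [6] and Exel and Loring [3]. The relation $vuv=u$ below defines the fundamental group of the Klein bottle. This motivated the construction but is not used in the proof.

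## 2. Two permutations

In Sections 2–6, $N$ ranges over the odd integers $N\ge3$. Put $\zeta=-e^{i\pi/N}$. Then
$$\zeta^N=1,\qquad \zeta\ne1,\qquad |\zeta+1|\le\pi/N.$$
Define two permutations of the set $E_N=\{(z,w)\in\mathbb C^2:z^N=w^N=1\}$ by
$$u(z,w)=(\bar z,\zeta w),\qquad v(z,w)=(\zeta z,w).$$
For each $x\in E_N$, the points $x,ux,vx$ are distinct. Also $vuv=u$, because
$$vuv(z,w)=v(\bar\zeta\bar z,\zeta w)=(\bar z,\zeta w).$$

**Lemma 1.** *No function $g:E_N\to\mathbb C\setminus\{0\}$ is such that $g(ux)/g(x)$ and $-g(vx)/g(x)$ both have positive real part for all $x$.*

*Proof.* Suppose $g$ is such a function. Let $\alpha(x),\beta(x)\in(-\pi/2,\pi/2)$ be the respective arguments of these two ratios. Since $vuv=u$,
$$\frac{-g(vx)}{g(x)}\cdot\frac{g(uvx)}{g(vx)}\cdot\frac{-g(vuvx)}{g(uvx)}=\frac{g(ux)}{g(x)}.$$
Thus $\beta(x)+\alpha(vx)+\beta(uvx)-\alpha(x)$ is a multiple of $2\pi$. Its modulus is less than $2\pi$, so it is zero. As $u$ and $v$ are permutations, summing over $x$ gives $\sum_x\beta(x)=0$. Hence $\prod_x\bigl(-g(vx)/g(x)\bigr)$ is positive. But this product equals $(-1)^{N^2}=-1$. ∎

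## 3. The operators

Let $\Omega_N$ consist of two disjoint copies of $E_N$, and put
$$H_N=\ell^2(\Omega_N)=\ell^2(E_N)\oplus\ell^2(E_N).$$
For $|\sigma|=1$, define $D_\sigma$ on $\ell^2(E_N)$ and $R_\sigma$ on $H_N$ by
$$(D_\sigma f)(x)=N\bigl(f(x)+f(ux)+\sigma f(vx)\bigr),\qquad R_\sigma=\begin{pmatrix}I&D_\sigma\\0&I\end{pmatrix}.\tag{1}$$
Until Section 7 we need only $\sigma=\pm1$, abbreviated to $\pm$.

We identify the sum $H_N^{(q)}$ of $q$ copies of $H_N$ with $\ell^2(\Omega_N;\mathbb C^q)$. On it, $R_\sigma^{(q)}$ is given by the same formulas, and we again write $R_\sigma$.

A function $G:\Omega_N\to M_q(\mathbb C)$ is a pair $(G_1,G_2)$ of functions on $E_N$. It acts on $H_N^{(q)}$ by pointwise multiplication, with norm $\|G\|=\max_p\|G(p)\|$. Put
$$\delta_\sigma(G)=\max_{x\in E_N}\max\bigl\{\|G_2(x)-G_1(x)\|,\ \|G_2(ux)-G_1(x)\|,\ \|\sigma G_2(vx)-G_1(x)\|\bigr\}.$$

**Lemma 2.** *For $|\sigma|=|\tau|=1$,*
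$$\max\bigl\{\|G\|,\ N\delta_{\sigma/\tau}(G)\bigr\}\ \le\ \|R_\sigma GR_\tau^{-1}\|\ \le\ \|G\|+3N\delta_{\sigma/\tau}(G).$$

*Proof.* We have $R_\sigma GR_\tau^{-1}=\begin{pmatrix}G_1&C\\0&G_2\end{pmatrix}$, where $C=D_\sigma G_2-G_1D_\tau$. Explicitly,
$$\tfrac1N(Cf)(x)=\bigl(G_2(x)-G_1(x)\bigr)f(x)+\bigl(G_2(ux)-G_1(x)\bigr)f(ux)+\bigl(\sigma G_2(vx)-\tau G_1(x)\bigr)f(vx).$$
Each of the three terms is a permutation operator followed by a multiplication operator of norm at most $\delta_{\sigma/\tau}(G)$. This gives the upper bound.

Since $x,ux,vx$ are distinct, each of the three coefficients is a $q\times q$ block entry of $C/N$. The norm of a matrix is at least that of any of its blocks, which gives the lower bound. ∎

Let $\Omega$ be the disjoint union of all the $\Omega_N$. Identify $H$ with $\ell^2(\Omega)=\bigoplus_NH_N$, with standard basis $(e_p)_{p\in\Omega}$. Given $\lambda:\Omega\to\mathbb C$, let it act on each $H_N$ by multiplication, and set
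$$A_N=R_+\lambda R_+^{-1},\qquad B_N=R_-\lambda R_-^{-1},\qquad A=\bigoplus_NA_N,\qquad B=\bigoplus_NB_N.$$
Call $\lambda$ *admissible* if it is injective and $A$ and $B$ are bounded.

Let $\lambda$ be admissible. The eigenvalue equation can be solved block by block. So the eigenvalues of both operators are exactly the numbers $\lambda(p)$, and for $p\in\Omega_N$,
$$\ker\bigl(A^{(q)}-\lambda(p)\bigr)=R_+(e_p\otimes\mathbb C^q),\qquad \ker\bigl(B^{(q)}-\lambda(p)\bigr)=R_-(e_p\otimes\mathbb C^q).\tag{2}$$
In particular, the eigenspaces of $A$ and of $B$ are one-dimensional and have dense span. Every block is diagonalizable, so every generalized eigenvector is an eigenvector.

## 4. Odd multiplicities

**Proposition 3.** *If $\lambda$ is admissible and $q$ is odd, then $A^{(q)}\not\sim B^{(q)}$.*

*Proof.* Suppose $YA^{(q)}=B^{(q)}Y$ with $Y$ invertible. Then $Y$ maps the first space in (2) onto the second. Hence there are invertible $q\times q$ matrices $G(p)$ such that, on each $H_N^{(q)}$,
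$$Y=R_-GR_+^{-1},\qquad Y^{-1}=R_+G^{-1}R_-^{-1}.$$
On $\Omega_N$, Lemma 2 gives $\delta_-(G)\le\|Y\|/N$ and $\|G^{-1}\|\le\|Y^{-1}\|$. So for every $x\in E_N$, the three matrices
$$G_2(x)G_1(x)^{-1},\qquad G_2(ux)G_1(x)^{-1},\qquad -G_2(vx)G_1(x)^{-1}$$
lie within $\|Y\|\|Y^{-1}\|/N$ of the identity. Their determinants therefore tend to $1$ as $N\to\infty$, uniformly in $x$.

Put $g=\det G_2$, and divide the second and third determinants by the first. Since $q$ is odd, we find that $g(ux)/g(x)$ and $-g(vx)/g(x)$ tend to $1$ uniformly. For large $N$ this contradicts Lemma 1. ∎

## 5. Even multiplicities

Let $\mathbb T$ be the unit circle. Each $p\in\Omega_N$ is a copy of a point $(z,w)\in E_N$. Put $z_p=z$, and choose $w_p\in\mathbb T$ with $|w_p-w|\le1/N$. Since $\Omega$ is countable, we can make these choices one at a time so that all the numbers $w_p^2$, $p\in\Omega$, are distinct.

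**Proposition 4.** *Let $q$ be even.*

1. *$A^{(q)}\sim B^{(q)}$ for every admissible $\lambda$.*
2. *The function $\lambda(p)=w_p^2$ is admissible, and for this choice $J_q(A)\sim J_q(B)$.*

*Proof.* Write $q=2m$. For $z,w\in\mathbb T$, put
$$\Sigma(w)=\begin{pmatrix}0&\bar wI_m\\wI_m&0\end{pmatrix},\qquad F(z,w)=(\operatorname{Re}z)\,I_q+i(\operatorname{Im}z)\,\Sigma(w).$$
Since $\Sigma(w)$ is self-adjoint with square $I_q$, the matrix $F(z,w)$ is unitary, and
$$\|F(z,w)-F(z',w')\|\le|z-z'|+|w-w'|.\tag{3}$$
Clearly $F(\bar z,-w)=F(z,w)=-F(-z,w)$. So for $x=(z,w)\in E_N$,
$$F(ux)=F(z,-\zeta w),\qquad -F(vx)=F(-\zeta z,w).$$
By (3), both matrices lie within $\pi/N$ of $F(x)$.

Define $G(p)=F(z_p,w_p)$. If $p$ is a copy of $x\in E_N$, then $\|G(p)-F(x)\|\le1/N$. Since $G^{-1}=G^*$, on $\Omega_N$ we obtain
$$\delta_-(G^{-1})=\delta_-(G)\le(\pi+2)/N<6/N.$$
By Lemma 2, $R_-GR_+^{-1}$ and its inverse have norm at most $19$ for every $N$. Thus
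$$Y=\bigoplus_NR_-GR_+^{-1}$$
is bounded and invertible. Each $G(p)$ commutes with the scalar $\lambda(p)$, so $YA^{(q)}=B^{(q)}Y$. This proves the first assertion.

Now take $\lambda(p)=w_p^2$. If $p$ is a copy of $(z,w)\in E_N$, then $|\lambda(p)-w^2|\le2/N$. The value $w^2$ is unchanged by $v$, and $u$ changes it by $|\zeta^2-1|\le2\pi/N$. Hence
$$\delta_+(\lambda)\le(2\pi+4)/N<11/N\quad\text{on }\Omega_N.$$
Lemma 2 gives $\|A\|,\|B\|\le34$, so $\lambda$ is admissible.

Let $\Lambda$ be the matrix function $\Lambda(p)=J_q(w_p^2)$. Then
$$J_q(A_N)=R_+\Lambda R_+^{-1},\qquad J_q(B_N)=R_-\Lambda R_-^{-1}.$$
The definition of $J_q$ gives
$$J_q(w^2)^m=\begin{pmatrix}0&I_m\\w^2I_m&0\end{pmatrix}=w\,\Sigma(w).$$
So $G(p)$ is a polynomial in $\Lambda(p)$ and commutes with it. Therefore $YJ_q(A)=J_q(B)Y$. ∎

## 6. Proof of Theorem A

**(a)** Take $\lambda(p)=w_p^2$. By Propositions 3 and 4, $A^{(q)}\sim B^{(q)}$ exactly when $q$ is even, and $J_q(A)\sim J_q(B)$ for even $q$. For odd $q$ the roots are not similar, because their $q$th powers are not.

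Put $T=cA$ and $S=cB$, where $c=\varepsilon/35$. Both have norm less than $\varepsilon$. Scaling preserves the first equivalence trivially. It preserves the second because, for any operator $X$,
$$J_q(cX)=t\,\Delta J_q(X)\Delta^{-1},\qquad t=c^{1/q},\quad\Delta=\operatorname{diag}(1,t,\dots,t^{q-1}).$$
The assertions about eigenvalues and eigenvectors follow from (2). Finally, one unit eigenvector from each $H_N$ gives an orthonormal sequence whose images all have norm $c$. So neither operator is compact.

**(b)** We use two standard facts about a compact operator $X$: its nonzero spectrum consists of eigenvalues, and
$$s_j(X)=\inf\{\|X-Z\|:\operatorname{rank}Z<j\}.$$

Let $d_N=\dim(H_3\oplus H_5\oplus\dots\oplus H_N)$. We define $\lambda$ on $\Omega_3,\Omega_5,\dots$ in turn. On $\Omega_N$, take any injective positive function. Scale it down until its values lie below all earlier values and
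$$\|A_N\|,\|B_N\|\le a_{d_N}.$$
Then $\lambda$ is admissible. The operators $K=A$ and $L=B$ are compact, since their finite-dimensional blocks tend to zero in norm. By Propositions 3 and 4, $K^{(q)}\sim L^{(q)}$ exactly when $q$ is even.

Given $j$, let $N$ be least with $d_N\ge j$. The blocks before $H_N$ have total rank less than $j$. The orthogonal sum of the remaining blocks has norm at most $a_{d_N}\le a_j$. Hence $s_j(K),s_j(L)\le a_j$.

Every block is invertible, so $K$ and $L$ are injective with dense range. By (2) and the remarks after it, their common nonzero spectrum is $\lambda(\Omega)\subset(0,\infty)$, each eigenvalue is algebraically simple, and the eigenvectors of each have dense span. ∎

## 7. Complements

### 7.1. Any modulus

**Theorem B.** *For every $k\ge2$, Theorem A holds with "even" replaced by "divisible by $k$".*

*Proof.* Put $\omega=e^{2\pi i/k}$. Let $N>1$ range over the integers congruent to $1$ modulo $k$, and put $\zeta=\omega e^{-2\pi i/(kN)}$. Then $\zeta^N=1$ and $\zeta\neq1$. Both $\zeta$ and $\zeta^{1-k}$ lie within $2\pi/N$ of $\omega$.

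Let $E_N$ be the set of tuples $(z,w)=(z_1,\dots,z_k,w)$ of $N$th roots of unity, and set
$$u(z,w)=(z_2,\dots,z_k,z_1,\zeta w),\qquad v(z,w)=(\zeta z_1,\dots,\zeta z_{k-1},\zeta^{1-k}z_k,w).$$
Again $x,ux,vx$ are distinct, so Section 3 applies. We use $R_{\bar\omega}$ in place of $R_-$.

*The obstruction.* Under $(uv)^k$, each $z_j$ passes through every position once and is multiplied in total by $\zeta^{k-1}\zeta^{1-k}=1$. Thus $(uv)^k=u^k$.

Suppose $A^{(q)}\sim B^{(q)}$. For large $N$, the proof of Proposition 3 gives a nowhere zero function $g$ on $E_N$ such that $g(ux)/g(x)$ and $\omega^{-q}g(vx)/g(x)$ have arguments $\alpha(x)$ and $\beta(x)$ of modulus less than $2\pi/(3k)$. Since $(uv)^k=u^k$ and $\omega^{-qk}=1$, the sum
$$\sum_{j=0}^{k-1}\Bigl(\beta\bigl((uv)^jx\bigr)+\alpha\bigl(v(uv)^jx\bigr)-\alpha(u^jx)\Bigr)$$
is a multiple of $2\pi$. Its modulus is less than $2\pi$, so it vanishes. Summing over $x$ gives $\sum_x\beta(x)=0$. Hence
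$$\prod_x\frac{\omega^{-q}g(vx)}{g(x)}=\omega^{-qN^{k+1}}=\omega^{-q}$$
is positive, and $k$ divides $q$.

*The similarity.* Let $q=km$. For $z\in\mathbb T^k$ and $w\in\mathbb T$, put
$$P(w)=\frac1k\sum_{l=0}^{k-1}\bigl(\bar w\,J_q(w^k)^m\bigr)^l,\qquad F(z,w)=\sum_{j=1}^kz_jP(\omega^jw).$$
The matrix $J_q(w^k)^m$ is unitary with $k$th power $w^kI$, and the $P(\omega^jw)$ are its spectral projections. So $F(z,w)$ is unitary and commutes with $J_q(w^k)$. The function $F$ is Lipschitz, being a trigonometric polynomial, and
$$F(z_2,\dots,z_k,z_1,\omega w)=F(z,w)=\bar\omega F(\omega z,w).$$
Hence $F(ux)$ and $\bar\omega F(vx)$ lie within $O(1/N)$ of $F(x)$, with constants depending only on $k$ and $q$.

Choose $z_p,w_p$ as in Section 5, now with the numbers $w_p^k$ distinct, and put $G(p)=F(z_p,w_p)$. Then
$$\delta_{\omega}(G^{-1})=\delta_{\bar\omega}(G)=O(1/N).$$
For $\lambda(p)=w_p^k$ we also have $\delta_1(\lambda)=O(1/N)$, because $|\zeta^k-1|\le2\pi/N$. By Lemma 2, this $\lambda$ is admissible and $Y=\bigoplus_NR_{\bar\omega}GR_1^{-1}$ is bounded and invertible.

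As in Proposition 4, $Y$ intertwines the $q$-fold sums for every admissible $\lambda$, and the $q$th primitive roots for $\lambda(p)=w_p^k$. Section 6 now applies, with $c>0$ sufficiently small. ∎

### 7.2. A linear lower bound

For matrices $A,B$, let $s(A,B)$ be the infimum of $\|Y\|\|Y^{-1}\|$ over invertible $Y$ with $YA=BY$. As in [1], put
$$\theta_{n,q}(t)=\sup\{s(A,B):A,B\in M_n(\mathbb C),\ s(A^{(q)},B^{(q)})\le t\}.$$
It is shown in [1] that $\sup_n\theta_{n,2}(t_0)=\infty$ for some $t_0$, with no rate. Our matrices give a linear rate for every $t>1$.

**Theorem C.** *Let $t>1$ and $\eta=(\sqrt t-1)/18$. If $n=2N^2$ with $N\ge3$ odd, then $\theta_{n,2}(t)\ge\eta^2n/4$.*

*Proof.* Use the construction of Sections 2 and 3, with $\lambda$ injective and the factor $N$ in (1) replaced by $\eta N$. Lemma 2 holds with the same replacement. The proof of Proposition 4 gives
$$s(A_N^{(2)},B_N^{(2)})\le(1+18\eta)^2=t.$$

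Any similarity from $A_N$ to $B_N$ has the form $Y=R_-GR_+^{-1}$, with $G$ scalar-valued and nowhere zero. There are $x\in E_N$ and $b\in\{G_2(x),G_2(ux),-G_2(vx)\}$ such that $|\operatorname{Arg}(b/a)|\ge\pi/4$, where $a=G_1(x)$. Otherwise $G_2$ would contradict Lemma 1. Applying Lemma 2 to $Y$ and $Y^{-1}$ gives
$$\|Y\|\|Y^{-1}\|\ge\eta^2N^2\,|b-a|\,|b^{-1}-a^{-1}|=\eta^2N^2\Bigl(\Bigl|\frac ba\Bigr|+\Bigl|\frac ab\Bigr|-2\cos\operatorname{Arg}\frac ba\Bigr).$$
The right side is at least $(2-\sqrt2)\eta^2N^2\ge\eta^2n/4$. ∎

### 7.3. Fixed matrix size

The paper [1] also proves an independent positive result, its Theorem 1.3: $\theta_{n,q}(t)<\infty$ for all $n,q\ge1$ and $t\ge1$. For completeness we give a short proof. Like the one in [1], it uses the Krull–Schmidt theorem in the form that $M^{\oplus q}\cong M'^{\oplus q}$ implies $M\cong M'$ for finite-dimensional modules over a complex algebra. It avoids limits of commutants.

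*Proof.* Let $X\in GL_{nq}(\mathbb C)$, and let $X_{ij}$ and $Z_{ij}$ be the $n\times n$ blocks of $X$ and $X^{-1}$. Let $\mathcal C\subset M_{2n}(\mathbb C)$ be the algebra generated by
$$e=I_n\oplus0,\qquad f=0\oplus I_n,\qquad\begin{pmatrix}0&0\\X_{ij}&0\end{pmatrix},\qquad\begin{pmatrix}0&Z_{ij}\\0&0\end{pmatrix}.$$
The last two families define mutually inverse maps between the right modules $(e\mathcal C)^{\oplus q}$ and $(f\mathcal C)^{\oplus q}$. Hence $e\mathcal C\cong f\mathcal C$, so there are $a\in f\mathcal Ce$ and $b\in e\mathcal Cf$ with $ba=e$.

The lower-left block of $a$ is therefore invertible. It is a linear combination $Q(X)$ of products in which blocks of $X$ and $X^{-1}$ alternate, beginning and ending with a block of $X$. Keep the coefficients of $Q$ fixed. For $X'$ in some neighbourhood of $X$, the matrix $Q(X')$ is invertible with uniformly bounded condition number. Moreover, $X'A^{(q)}=B^{(q)}X'$ implies $Q(X')A=BQ(X')$.

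Finitely many such neighbourhoods cover the compact set $\{X:\|X\|,\|X^{-1}\|\le\sqrt{t+1}\}$. If $s(A^{(q)},B^{(q)})\le t$, then some similarity from $A^{(q)}$ to $B^{(q)}$ lies in this set after scaling. So $s(A,B)$ is bounded in terms of $n,q,t$ alone. ∎

## References

[1] M. A. Aouichaoui, *Similarity cancellation and primitive operator roots*, arXiv:2611.01298 (2026).

[2] M. A. Aouichaoui, *Optimal lengths of commutators of idempotents and similarity of nilpotent operators to their negatives*, arXiv:2611.01316 (2026).

[3] R. Exel and T. Loring, *Almost commuting unitary matrices*, Proc. Amer. Math. Soc. **106** (1989), 913–915.

[4] R. V. Kadison and I. M. Singer, *Three test problems in operator theory*, Pacific J. Math. **7** (1957), 1101–1106.

[5] I. Kaplansky, *Infinite Abelian Groups*, University of Michigan Press, 1954.

[6] D. Kazhdan, *On ε-representations*, Israel J. Math. **43** (1982), 315–323.

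[7] L. W. Marcoux, H. Radjavi, S. Troscheit and Y. Zhang, *Stability relations for Hilbert space operators and a problem of Kaplansky*, arXiv:2306.11202 (2023).
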